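# Dimer models and vanishing cycles for every lattice polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda and Yamazaki conjectured that, for every lattice polygon containing the origin in its interior, the directed Fukaya category of some Laurent polynomial is the directed $A_\infty$-category of some dimer model. We prove this for every polygon, every general Laurent polynomial, and every consistent dimer model and internal perfect matching with that polygon. The faces of the dimer model are realized as a distinguished basis of vanishing cycles.

## 1. Introduction

Let $\Delta$ be a convex lattice polygon with $0$ in its interior. A Laurent polynomial $W$ with Newton polygon $\Delta$ is *general* if the polynomial of each side of $\Delta$ has simple roots, and the critical points are nondegenerate with distinct nonzero values. A distinguished basis of vanishing cycles defines a directed $A_\infty$-category $\mathfrak{Fuk}\,W$ [Se].

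A dimer model $G$ is a bipartite graph dividing an oriented 2-torus $T$ into discs. Each edge $e$ is crossed by an arrow $s(e)\to t(e)$ between faces, with the white node on its right. A perfect matching $D$ is *internal* if $D=\{e:s(e)<t(e)\}$ for some total order on the faces.

The objects of the category $\mathcal A^\to$ of $(G,D)$ are the faces. Each edge gives a morphism from its smaller face to its larger face, of degree 2 if $e\in D$ and degree 1 otherwise. A node with edges $e_0\in D,e_1,\dots,e_k$ contributes $\pm e_0$ to the $k$-fold product of the other edges, with sign $+$ at white nodes and $-$ at black nodes.

Following [FHKV], Ueda and Yamazaki [UY, Conjecture 1.1] conjectured that for every $\Delta$ there are $W$ and a consistent pair $(G,D)$, both with polygon $\Delta$, such that $\mathcal A^\to\cong\mathfrak{Fuk}\,W$.

### Previous results

- The conjecture was proved for the five toric del Pezzo polygons and their images under integral linear maps in [UY], and for all triangles by Futaki and Ueda [FU2]. These are the only cases I know in the literature.
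- For any $(G,D)$, Futaki and Ueda [FU1] built an abstract Lefschetz fibration with category $\mathcal A^\to$, without identifying it with a Laurent polynomial. Other abstract mirror fibrations are constructed in [HK, Si].
- Mirror symmetry for toric stacks is known in great generality as an equivalence of *derived* categories [Ku, GPS, GS], [BHH, Appendix A]. Such an equivalence does not show that a prescribed exceptional collection is a distinguished basis of vanishing cycles, which is what the conjecture requires.

### The result

The *conjugate surface* $F_G$ is the thickening of $G$ with the cyclic order reversed at black nodes. The boundary of a face $f$ gives a closed curve $C_f\subset F_G$.

**Theorem A.** *Let $\Delta$ be any convex lattice polygon with $0$ in its interior, and $W$ any general Laurent polynomial with Newton polygon $\Delta$. Let $(G,D)$ be any consistent dimer model and internal perfect matching with characteristic polygon $\Delta$, and $<$ any order defining $D$.*

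1. *There is an orientation-preserving diffeomorphism from the interior of $F_G$ to $W^{-1}(0)$ taking the curves $C_f$, in the order $<$, to a distinguished basis of vanishing cycles, up to isotopy. The composite of $G\to W^{-1}(0)$ with the argument map to $T$ is homotopic to the inclusion.*
2. *For this basis there is a quasi-equivalence $\mathfrak{Fuk}\,W\cong\mathcal A^\to$.*

Such a pair $(G,D)$ exists for every $\Delta$ [Gu, IU2]. Hence **Conjecture 1.1 of [UY] holds for all polygons**, and the abstract fibration of [FU1] has the same fibre and vanishing cycles as $W$.

The proof lifts to the universal cover $\widetilde W=W\circ\exp$. By [UY, (3.1) and Proposition 7.2], the toric stack $X_\Delta$ therefore satisfies
$$D^b\operatorname{coh}X_\Delta\cong D^b\mathfrak{Fuk}\,W,\qquad D^b\operatorname{coh}^{\mathbb T}X_\Delta\cong D^b\mathfrak{Fuk}\,\widetilde W .$$
So the conclusions of the conditional Theorems 1.2 and 1.3 of [UY] hold unconditionally.

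The refined Conjecture 6.3 of [UY] also asks that the argument map literally embed the graph in $T$. We prove that clause only up to homotopy; all its other clauses are proved. See [Fo] for obstructions to related statements about coamoebas.

### Method and credit

We identify both $F_G$ and the fibre with one model surface, and then induct on the number of vertices of $\Delta$. Several ideas are borrowed. The conjugate surface comes from [FHKV], and corner matchings and edge deletion from Gulotta [Gu]. Bocklandt [Bo] relates dimers to decompositions of the conjugate surface. The decomposition of the fibre is the Viro–Mikhalkin localization [Mi]. Mirrors of blow-ups were studied by Kerr [Ke], and through Lefschetz stabilizations in [HK, Si].

## 2. Conventions

Let $N=\mathbb Z^2$ have dual $M$, and put $T=M_{\mathbb R}/M$. Let $v_1,\dots,v_r$ be the vertices of $\Delta$ in counterclockwise order, and $\operatorname{Vol}\Delta$ twice its area. Embed $M$ in $\mathbb Z^r$ by $m_i=\langle m,v_i\rangle$. Write $\varepsilon_i$ for the basis vectors and $\mathbf 1=\sum\varepsilon_i$.

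On the universal cover $M_{\mathbb C}$ of $(\mathbb C^\times)^2$ write $\zeta=\xi-2\pi i\theta$. We use $\theta$ as the argument map. When $\log u$ is specified, put $\operatorname{ph}u=-\operatorname{Im}(\log u)/2\pi$. Thus phase increases clockwise.

For perfect matchings $D',D$, the *height function of $D'-D$* on the faces of the universal cover increases by $[e\in D']-[e\in D]$ along the arrow of $e$. It has a slope in $N$. The characteristic polygon of $(G,D)$ is the convex hull of these slopes. The opposite sign convention amounts to rotating $T$ by $\pi$.

### Curves and words

Curves are considered up to isotopy. Closed hyperbolic geodesics realize all minimal intersection numbers at once. So disjointness can be checked pairwise, and on lifts to a cover.

The right-handed Dehn twist $\tau_c$ acts on homology by $\gamma\mapsto\gamma+(c\cdot\gamma)c$. Hurwitz equivalence of words of curves is generated by $(\alpha,\beta)\sim(\beta,\tau_\beta^{-1}\alpha)$. Writing $\tau_j=\tau_{C_j}$, we have
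$$(C_1,\dots,C_n)\sim\big(C_2,\dots,C_n,(\tau_1\cdots\tau_n)^{-1}C_1\big),\tag{1}$$
$$(C_n,\dots,C_1)\sim\big(C_1,\ \tau_1^{-1}C_2,\ \dots,\ \tau_1^{-1}\cdots\tau_{n-1}^{-1}C_n\big).\tag{2}$$

A polynomial with Newton polygon $\Delta$ and simple side roots has $\operatorname{Vol}\Delta$ critical points, counted with multiplicity [Ko]. Its fibres meet the toric boundary transversally, so ordinary Picard–Lefschetz theory applies, also in families.

Vanishing paths are ordered clockwise, so $\tau_1\cdots\tau_n$ is the counterclockwise monodromy $\mu$ at infinity. The set of distinguished bases, defined by Morsification if necessary, is closed under Hurwitz equivalence and is preserved by deformation. Nondegenerate critical points with the same value have disjoint vanishing cycles along a common path, and may be listed in any order.

### Threads

A *periodic poset* is a poset $P$ with an automorphism $\kappa$ having finitely many orbits, such that $p<\kappa p$, and $q\le\kappa^np$ for any $p,q$ and all large $n$. A *cut* is a nonempty proper down-set $I$. Its *thread* $\kappa I\setminus I$ contains one element of each orbit. An *ordered thread* lists these elements in an order extending that of $P$.

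**Lemma 1.** *Any two ordered threads are connected by the following moves and their inverses:*

- *swapping adjacent entries that are both minimal in the complement of some cut;*
- *rotating $(p_1,\dots,p_n)$ to $(p_2,\dots,p_n,\kappa p_1)$.*

*Proof.* Two orderings of one thread differ by swaps of adjacent incomparable entries. These are both minimal once the earlier entries are added to the cut. Two cuts differ in finitely many elements, so both arise from their intersection by adding one element at a time. Adding an element is a rotation. ∎

## 3. The model surface

Let $\Pi$ be the pair of pants $\{u+u'=1\}\subset(\mathbb C^\times)^2$ with its three ends cut off. Let $\widetilde\Pi$ be its $\mathbb Z^2$-cover on which $\log u$ and $\log u'$ are defined. The boundary lines near $u'=0$ are given by $\operatorname{ph}u\approx p$, and those near $u=0$ by $\operatorname{ph}u'\approx q$, for $p,q\in\mathbb Z$. These two lines are joined by the real arc
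$$e(p,q)=\{\operatorname{ph}u=p,\ \operatorname{ph}u'=q\}.$$

Let $F$ be a surface with an $M$-cover $\widetilde F$. A *marking* consists of:

- a decomposition $F=\bigcup_{i\in\mathbb Z/r}F_i$ along disjoint multicurves $\gamma_i=F_{i-1}\cap F_i$;
- a numbering $\ell_{i,p}$, $p\in\mathbb Z$, of the lines over $\gamma_i$;
- homeomorphisms $\widetilde F_i\cong\widetilde\Pi$, equivariant for $m\mapsto(m_i,m_{i+1})$, taking $\ell_{i,p}$ to $\operatorname{ph}u\approx p$ and $\ell_{i+1,q}$ to $\operatorname{ph}u'\approx q$.

Write $e_i(p,q)\subset\widetilde F_i$ for the resulting arcs. For $x\in\mathbb Z^r$, join the arcs $e_i(x_i,x_{i+1})$ along the lines $\ell_{i,x_i}$. This gives a closed curve $c_x$, oriented by increasing $i$. We use the same name for its image in $F$, which depends only on $x$ modulo $M$.

Orient $\ell_{i,p}$ so that it meets the arcs $e_i(p,q)$ in order of increasing $q$. It then meets the arcs $e_{i-1}(q,p)$ in order of decreasing $q$, since $m_i=0$ and $m_{i+1}>0$ imply $m_{i-1}<0$. The local coordinates $\log u$ and $\log u'$ show that the complex orientations of the pieces fit together, and that
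$$F_i\text{ lies to the left of }\gamma_i.\tag{3}$$

Any two marked surfaces are homeomorphic, preserving orientations, covers and all $c_x$. Indeed, the two induced maps on each line $\ell_{i,p}$ commute with its stabilizer, so they are equivariantly isotopic and can be matched in a collar. We call this common surface $\Sigma$, and do not distinguish it from its interior.

**Lemma 2.** *Let $d=y-x\neq0$. Suppose each maximal cyclic run of zeros of $d$ is flanked by entries of opposite signs. Then $c_x$ and $c_y$ are disjoint in $\widetilde\Sigma$.*

*Proof.* The curves can meet only along a run $d_j=\dots=d_k=0$. By (3), $c_y$ enters this stretch to the right of $c_x$ exactly when $d_{j-1}<0$. It leaves to the right exactly when $d_{k+1}>0$. So the curves can be drawn parallel. ∎

For $\alpha\in\mathbb C^r$ put $\log u_j=\langle\zeta,v_j\rangle+\alpha_j$, $W_\alpha=\sum u_j$ and $s=-\operatorname{Im}\alpha/2\pi$. Thus $\operatorname{ph}u_j=\langle\theta,v_j\rangle+s_j$.

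**Lemma 3.** *For bounded $\operatorname{Re}\alpha$ and large $t>0$, the fibre $W_\alpha^{-1}(t)$ has a marking inducing its complex orientation, with these properties.*

(a) *Parallel transport in $(\alpha,t)$ preserves every $c_x$.*

(b) *On the arcs $e_i$, the ratio $u_i/u_{i+1}$ is positive and the other $u_j/t$ are small. On $\gamma_i$, all $u_j/t$ with $j\ne i$ are small.*

(c) *If $s=x$, then $c_x$ is the real oval $\{\theta=0\}$.*

(d) $\mu(c_{x+\mathbf 1})=c_x$.

*Proof.* Choose a ray $\rho_i$ inside the normal cone of $\Delta$ at $v_i$. Let $F_i$ be the part of the fibre where $\xi$ lies in the sector between $\rho_i$ and $\rho_{i+1}$. By homogeneity there is $c>0$ such that, on this sector,
$$\langle\xi,v_j\rangle\le(1-c)\max(\langle\xi,v_i\rangle,\langle\xi,v_{i+1}\rangle)\qquad(j\ne i,i+1).$$
Put $A=\max(|u_i|,|u_{i+1}|)$. The other terms are $O(A^{1-c})$, while $|d(u_i+u_{i+1})|$ is comparable to $A$. On the fibre, $A$ is at least a constant times $t$. So over the sector, the fibre is a uniformly $C^1$-small perturbation of $\{u_i+u_{i+1}=t\}$.

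The walls of the sector cut the latter curve transversally, once in each of the ends $u_i/t\to0$ and $u_{i+1}/t\to0$. Taking $(u,u')=(u_i/t,u_{i+1}/t)$ gives the marking, with (b) and (c).

The construction is continuous in $\alpha$ and in $\log t\in\mathbb C$, which gives (a). A counterclockwise turn decreases $\operatorname{ph}t$ by one, which gives (d). ∎

Call a word of curves in $\Sigma$ *distinguished* if it is a distinguished basis in this fibre. By (a), this does not depend on $\alpha$.

## 4. Labelled dimer models

A *labelled graph* is a finite bipartite graph in $T$ with a nonempty proper cyclic interval $L(e)\subset\mathbb Z/r$ on each edge. At each node, the labels read counterclockwise must be consecutive intervals partitioning $\mathbb Z/r$. Then $D_i=\{e:i\in L(e)\}$ is a perfect matching.

A *$\Delta$-dimer* is a labelled graph which is cellular (its faces are discs) and for which $D_i-D_j$ has slope $v_i-v_j$. This definition does not require $0\in\Delta$.

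Every consistent dimer model with polygon $\Delta$ is a $\Delta$-dimer. Indeed, consistency means that the zigzag paths through each node have distinct slopes and occur in the cyclic order of those slopes [IU1, §4]. The corner matchings containing an edge are then those between the slopes of its two zigzag paths [Gu, Lemma 3.2 and Proposition 3.6]. This is our only use of consistency.

Label each corner at a node by the last index of the edge preceding it counterclockwise. When we walk counterclockwise around a face, the corner label drops by $|L(e)|$ modulo $r$ along the edge $e$, passing over exactly the indices in $L(e)$.

**Lemma 4.** (a) *A component of a labelled graph that is not a cycle is cellular. Each of its faces with $2k$ sides has exactly $k-1$ sides in each $D_i$.*

(b) *In the universal cover of a cellular labelled graph, no simple cycle alternates between $D_i$ and its complement.*

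*Proof.* (a) Let the component have $V$ nodes and $E$ edges. A boundary walk $f$ of length $2k_f$ closes up, so it passes over every index equally often, say $n_f$ times. Consecutive labels are disjoint, so $n_f\le k_f$. Equality would make all nodes on the walk bivalent, and the component a cycle. Hence $k_f-n_f\ge1$.

Since $\sum_f(k_f-n_f)=E-V$, there are at most $E-V$ boundary walks. So the ribbon graph has genus at least one. As it lies in $T$, it is cellular, and every $k_f-n_f$ equals 1.

(b) Suppose such a cycle encloses $F_0$ faces, $E_0$ interior edges and $V_0$ interior nodes. Summing $k_f-n_f=1$ gives $F_0=E_0-V_0$. Euler's formula gives $F_0=E_0-V_0+1$, a contradiction. ∎

**Lemma 5.** *Take at least three perfect matchings of a $\Delta$-dimer, including some $D_i$. Suppose they occur in weakly counterclockwise order at each node, and their slopes are the vertices of a convex polygon $\Delta_1$ in counterclockwise order. Then the edges lying in some but not all of them form a $\Delta_1$-dimer.*

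*Proof.* These edges form a labelled graph. If all components were cycles, the differences of the matchings would have proportional homology classes, which is false. So one component is cellular. Any other component would be a contractible cycle alternating for $D_i$, contrary to Lemma 4(b). ∎

**Triangles.** Suppose $r=3$. A maximal path through bivalent nodes has labels $\{i\},\{i\}^c,\dots,\{i\}$; call it a *long edge of colour $i$*. Replacing long edges by edges gives a trivalent labelled graph, whose faces are hexagons by Lemma 4(a). Its universal cover is the hexagonal tiling, coloured by the three edge directions.

**Lemma 6.** *For any face of a $\Delta$-dimer and any index $i$:*

(a) *some incoming edge has a label avoiding $i$ and $i+1$;*

(b) *some incoming edge has a label avoiding $i-1,i,i+1$, or some outgoing edge has label $\{i\}$.*

*The same holds with incoming and outgoing exchanged.*

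*Proof.* Incoming and outgoing edges alternate around the face. Lift the corner labels to a walk in $\mathbb Z$ that rises by $r-|L(e)|$ along incoming edges and falls by $|L(e)|$ along outgoing edges. A rise passes over the indices outside $L(e)$. By Lemma 4(a), each circuit gains $r$.

Consider the first step reaching a position $\ge i+1$. It follows a fall from a position $\le i$, so it starts at a position $\le i-1$. This gives (a). Either it starts at a position $\le i-2$, or the preceding fall went from $i$ to $i-1$. This gives (b). The argument is symmetric in the two kinds of edge. ∎

### Graded faces

Let $G$ be a $\Delta$-dimer, with $0$ interior to $\Delta$. Put $\chi_e=\sum_{i\in L(e)}\varepsilon_i$. These vectors sum to $\mathbf 1$ around each node. So we can fix an $M$-equivariant function from the faces of the universal cover to $\mathbb Z^r/\mathbb Z\mathbf 1$ that increases by $\chi_e$ along each arrow.

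A *graded face* $g=(f,x)$ is such a face together with a lift $x\in\mathbb Z^r$ of its value. Write $c_g=c_x$ and $C_g=C_f$. Arrows lift to arrows $x\to x+\chi_e$. For a triangle, $g\mapsto x$ is a bijection onto $\mathbb Z^3$.

Let $P_G$ be the set of graded faces modulo $M$, ordered by directed paths. Choose $\lambda_i>0$ with $\sum\lambda_iv_i=0$. The function $\sum\lambda_ix_i$ increases strictly along arrows, so this is a partial order. Since the quiver is strongly connected, $P_G$ is periodic with $\kappa=+\mathbf 1$.

The cycle around a node lifts to an infinite chain, which leaves a cut $I$ exactly once. So the arrows leaving $I$ form a perfect matching $D$. On the thread of $I$, the coordinate $x_i$ is the height function of $D_i-D$, and has slope $v_i$. Conversely, any matching $D$ with these slopes defines a cut through its height functions.

The following is proved in Sections 6–8.

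**Theorem B.** *For every $\Delta$-dimer $G$ and every ordered thread $(g_1,\dots,g_n)$ of $P_G$, the word $(c_{g_1},\dots,c_{g_n})$ is distinguished.*

## 5. Marking the conjugate surface

For each node $o$ take a disc $B_o$ with points $1,\dots,r$ marked counterclockwise on its boundary. An edge $e$ at $o$ gives a *port*: a boundary arc containing exactly the marked points in $L(e)$. The arcs between ports are the corners. Glue the two ports of each edge so that the marked points match. This is $F_G$, with white discs oriented as in $T$ and black discs oppositely.

**Lemma 7.** *Each cut $I$ determines a marking of $F_G$ inducing this orientation, for the $M$-cover induced by $G\subset T$.*

*Proof.* Let $D$ be the matching of $I$. In each disc, draw disjoint chords from the $D$-port to all marked points outside that port. Match their ends across the $D$-ports. The chords of index $i$ form a multicurve $\gamma_i$ following the symmetric difference of $D$ and $D_i$.

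Let $F_i$ consist of the regions between chords $i$ and $i+1$, together with the outermost regions adjacent to a corner labelled $i$. It meets $B_o$ in one disc touching the ports of $D,D_i,D_{i+1}$, unless these three ports coincide, in which case it misses $B_o$. So $F_i$ is the conjugate surface of the dimer obtained from $(D,D_i,D_{i+1})$ by Lemma 5.

This dimer has polygon $\operatorname{conv}(0,v_i,v_{i+1})$. Its universal cover is the hexagonal tiling, with hexagons indexed by the heights $(x_i,x_{i+1})\in\mathbb Z^2$. Hence $\widetilde F_i/\mathbb Z^2$ is a pair of pants. Its boundary classes map to $\pm(0,1),\pm(1,0),\pm(1,1)$ in $\mathbb Z^2$, as for $\Pi$. The signs agree up to a common sign, which a reflection of the pants corrects. We obtain an equivariant homeomorphism $\widetilde F_i\cong\widetilde\Pi$. Normalize it so that $\ell_{i,p}$ is the contour line between $x_i=p$ and $x_i=p+1$.

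Since $\det(v_i,v_{i+1})>0$, this line is oriented with lower heights on its left in $T$. So it traverses edges outside $D$ from white to black. In a white disc it therefore runs out through the point $i$, with $F_i$ on its left. This agrees with (3). ∎

Write $c^I_x$ for the curves of this marking. The arc $e_i(p,q)$ is represented by a *rung*: the segment between $\ell_{i,p}$ and $\ell_{i+1,q}$ in any port crossed by both. All such ports lie on one long edge of the tiling.

**Lemma 8.** *Let $g=(f,x)$ be minimal outside $I$, and put $I'=I\cup\{g\}$. Then $\partial f$ is a simple cycle of $G$, and*
$$c^I_x=C_f,\qquad c^{I'}_y=\tau_{C_f}(c^I_y)\quad\text{for all }y\in\mathbb Z^r.$$

*Proof.* All incoming edges of $f$ lie in $D$, and the matching of $I'$ replaces them by the outgoing edges. At each node only one corner is entered by the arrow in $D$, so $\partial f$ is simple. The discs along $\partial f$, glued along its edges, form an annulus $A$ with core $C_f$. The remaining ports at white nodes lie on one side of $A$, and those at black nodes on the other.

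The decompositions for $I$ and $I'$ agree outside $A$ and on $\partial A$. By Lemma 4(a), exactly one white and one black node of $\partial f$ have their $D_i$-edge outside $\partial f$. So in both decompositions, each $\gamma_i$ meets $A$ in a single spanning arc, with the same endpoints. Hence a power $h$ of $\tau_{C_f}$ carries the first decomposition to the second. It preserves the numbering of the lines, because the heights of the other faces do not change.

A rung outside the interior of $A$ is fixed by $h$. By Lemma 6(a), in both decompositions each disc between consecutive spanning arcs contains a rung. All arcs across such a disc are isotopic. So $h$ carries each $e_i(p,q)$ to the corresponding arc, and $h(c^I_y)=c^{I'}_y$.

The spanning arcs lie on the lines $\ell_{i,x_i}$. Thus $c^I_x$ lies in $A$ and crosses each spanning arc once, so it is the core $C_f$.

It remains to find the power. Orient $C_f$ counterclockwise around $f$. The index of the piece containing it follows the walk in Lemma 6, so $C_f\cdot\gamma_i=-1$ by (3). The spanning arc of $\gamma_i$ runs counterclockwise around $f$ for $I$, and clockwise for $I'$. Hence $[h\gamma_i]=[\gamma_i]-[C_f]$, and $h=\tau_{C_f}$. ∎

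For an ordered thread $(g_1,\dots,g_n)$ of $I$, repeated use of Lemma 8 gives
$$c^I_{g_j}=\tau_{C_{g_1}}^{-1}\cdots\tau_{C_{g_{j-1}}}^{-1}(C_{g_j}).\tag{4}$$
By (2),
$$(c^I_{g_1},\dots,c^I_{g_n})\sim(C_{g_n},\dots,C_{g_1}).\tag{5}$$

**Corollary 9.** *If Theorem B holds for one ordered thread of $P_G$, it holds for all.*

*Proof.* We use Lemma 1. If two graded faces are both minimal outside a cut, their incoming edges lie in $D$ and their outgoing edges do not. So they share no edge, and their curves are disjoint by Lemma 8. Thus swaps are Hurwitz moves. Rotations preserve distinguished words by (1) and Lemma 3(d). ∎

## 6. The base cases

Call $\Delta$ a *cross* if it is a quadrilateral whose diagonals meet at $0$. If $\Delta$ is neither a triangle nor a cross, some vertex can be removed while keeping $0$ in the interior.

This is clear if $0$ is interior to a triangle of vertices. Otherwise $0$ lies on a diagonal, and any two vertices on different sides of that diagonal must be collinear with $0$. So $\Delta$ is a cross.

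### Triangles

Normalize $\sum\lambda_i=1$ and put $\lambda(x)=\sum\lambda_ix_i$. The critical points of $W_\alpha$ satisfy $u_i=\lambda_it$, and their values $t$ all have the same modulus. A critical point together with a choice of $\varphi=\operatorname{ph}t$ corresponds to an element $x\in\mathbb Z^3/M$, by
$$\operatorname{ph}u_i=\varphi+x_i,\qquad\varphi=\lambda(s-x).$$

Take the path that goes radially outward from $t$, and then along a large circle from phase $\varphi$ to phase $0$. Deform $s$ to $x$. The critical point becomes the minimum on the positive real locus, and the path becomes a real ray. So the vanishing cycle is $c_x$, by Lemma 3.

The paths with $0<\lambda(x)\le1$, listed by increasing $\lambda$, form a distinguished system. This list is an ordered thread of $P_G=\mathbb Z^3/M$. Corollary 9 gives Theorem B.

### Crosses

Choose positive weights with $\lambda_1v_1+\lambda_3v_3=\lambda_2v_2+\lambda_4v_4=0$ and $\lambda_1+\lambda_3=\lambda_2+\lambda_4=1$. Put $\lambda'(x)=\lambda_1x_1+\lambda_3x_3$ and $\lambda''(x)=\lambda_2x_2+\lambda_4x_4$. The critical points satisfy
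$$(u_1,u_3)=t'(\lambda_1,\lambda_3),\qquad(u_2,u_4)=t''(\lambda_2,\lambda_4).$$
With phases chosen, they are indexed by $x\in\mathbb Z^4/M$, where $\operatorname{ph}t'=\lambda'(s-x)$ and $\operatorname{ph}t''=\lambda''(s-x)$.

Choose $\alpha$ so that $|t''|\ll|t'|$. The critical values $t'+t''$ then form small circular clusters. From $t'+t''$, go radially out of the cluster, and turn about its centre from phase $\operatorname{ph}t''$ to phase $\operatorname{ph}t'$. Then continue as for a triangle. Deforming $s$ to $x$ again shows that the vanishing cycle is $c_x$. So the curves with $0<\lambda',\lambda''\le1$, listed lexicographically, form a distinguished word.

A *block* consists of those $x$ with a given $(x_1,x_3)$ modulo $M$. It is a copy of $\mathbb Z^2/(M\cap v_1^\perp)$, with coordinates $(x_2,x_4)$. It is a periodic poset for the componentwise order and $\kappa=+(\varepsilon_2+\varepsilon_4)$.

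By Lemma 2, curves in different blocks with the same $\lambda'$ are disjoint. So are the curves of incomparable elements of one block. We may therefore list blocks consecutively. The product of the twists in one block sends $c_{\kappa x}$ to $c_x$ for $x$ in that block, because the two paths differ by a turn around the cluster. By Lemma 1 and (1), we may now replace the entries from each block by *any* ordered thread of that block.

It remains to find such a word among the threads of $G$. By Lemma 6(b), every graded face lies on a bi-infinite path of graded faces with steps $+\varepsilon_2$ or $-\varepsilon_4$, each step given by an arrow. Also $x_1-x_3$ takes every integer value. So the map
$$\{\text{faces of }G\}\to\mathbb Z^2/M,\qquad x\mapsto(x_1-x_3,\ x_2-x_4)$$
is onto. The source has $-\chi(F_G)=\operatorname{Vol}\Delta$ elements by Lemma 7. The target has $|\det(v_1-v_3,v_2-v_4)|=\operatorname{Vol}\Delta$ elements. So the map is bijective.

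Hence the graded faces in each block form a single staircase path. This is a thread of the block, and its arrows generate the componentwise order. The thread of the cut $\{\lambda'\le0\}$, listed by $\lambda'$ and then block by block, is therefore of the required form. Corollary 9 gives Theorem B.

## 7. Adding a vertex: the new vanishing cycles

Let $\Delta'$ have vertices $v_1,v_*,v_2,\dots,v_r$, and suppose that $\Delta=\operatorname{conv}(v_1,\dots,v_r)$ has $0$ in its interior. Then
$$v_*=av_1+bv_2,\qquad a,b>0,\qquad\beta:=a+b-1>0.$$
For $z\in\mathbb R^{r+1}$ put $\bar z=(z_1,z_*,z_2)$ and $\delta(z)=\delta(\bar z)=z_*-az_1-bz_2$.

Order $Q=\mathbb Z^3/M$ by declaring $\varepsilon_1,\varepsilon_2,-\varepsilon_*,\mathbf 1$ positive. The function $\delta$ is negative on these four generators. Since $Q$ has rank one, each generator has a positive multiple equal to a positive multiple of $\mathbf 1$. So $Q$ is a periodic poset with $\kappa=+\mathbf 1$.

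For a cut $J\subset Q$ and $x\in\mathbb Z^r$, let $x^J\in\mathbb Z^{r+1}$ be obtained by inserting the least $x_*$ with $(x_1,x_*,x_2)\in J$. Let $\Sigma'$ be the model surface of $\Delta'$.

**Proposition 10.** *There are curves $V_y$, $y\in\mathbb Z^3$, depending $M$-equivariantly on $y$, with the following properties.*

(a) *If $\bar z=y$, then $V_y$ meets $c_z$ once, and*
$$c_{z+\varepsilon_*}=\tau_{V_y}(c_z),\qquad V_y=\tau_{c_z}(c_{z+\varepsilon_*}).\tag{6}$$
*This holds both in $\Sigma'$ and in $\widetilde\Sigma'$.*

(b) *Let $(c_{x(1)},\dots,c_{x(n)})$ be distinguished for $\Delta$. For some cut $J$ and some ordered thread $(y(1),\dots,y(k))$ listing $J\setminus(J-\mathbf 1)$, the word*
$$\big(V_{y(1)},\dots,V_{y(k)},\ c_{x(1)^J},\dots,c_{x(n)^J}\big)\tag{7}$$
*is distinguished for $\Delta'$.*

*Proof.* Let $W'=W_\alpha+u_*$, with $\operatorname{Re}\alpha_j=0$ for $j\ne*$ and $\operatorname{Re}\alpha_*=-\beta\log R$. The phase vector $s\in\mathbb R^{r+1}$ is free. We first fix a large $t_0$ and small $\eta,\epsilon>0$. We then take $R$ large, and finally a base point $t_\infty\gg R$. Estimates are uniform in $s$ by periodicity.

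*Step 1: critical points.* Put $(X,Y,Z)=(u_1,u_2,u_*)/R$, so that
$$\log Z=a\log X+b\log Y-2\pi i\,\delta(s).$$
Where $|X|$ and $|Y|$ are bounded above and below, $W'/R$ converges with all derivatives to $U=X+Y+Z$ as $R\to\infty$.

The critical points of $U$ satisfy $X=-aZ$ and $Y=-bZ$. They are nondegenerate, since the Hessian determinant in $(\log X,\log Y)$ is $-ab\beta Z^2$. Their values $-\beta Z$ all have the same modulus. Together with a choice of $\varphi=\operatorname{ph}U$, they are indexed by $y\in\mathbb Z^3$:
$$(\operatorname{ph}X,\operatorname{ph}Z,\operatorname{ph}Y)=y+(\varphi,\varphi+\tfrac12,\varphi),\qquad\varphi=\varphi_y=\frac{\delta(y)+\frac12-\delta(s)}{\beta}.$$

This gives $|Q/\mathbb Z\mathbf 1|=\operatorname{Vol}\Delta'-\operatorname{Vol}\Delta$ *new* critical points of $W'$. By the count of critical points, all the others converge to critical points of $W_\alpha$. Their values lie in $|t|<t_0$.

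Let $V_y$ be the vanishing cycle of the new point $y$ along the following path: go radially outward, and then along $|t|=t_\infty$ from phase $\varphi_y$ to phase $0$. By continuity, $V_y$ is independent of $s$.

*Step 2: an explicit thimble.* Suppose $\varphi_y=0$. Consider the real surface
$$X+Y=w>0,\qquad\operatorname{ph}X=y_1+\frac{b\psi}{2\pi},\qquad\operatorname{ph}Y=y_2-\frac{a\psi}{2\pi},\qquad|\psi|<\frac{\pi}{a+b}.$$
By the law of sines,
$$|X|=w\frac{\sin a\psi}{\sin(a+b)\psi},\qquad|Y|=w\frac{\sin b\psi}{\sin(a+b)\psi},$$
and we use the limits of these formulas at $\psi=0$. On this surface $Z<0$, so
$$U=w-h(\psi)w^{a+b},\qquad h(\psi)=\Big(\frac{\sin a\psi}{\sin(a+b)\psi}\Big)^a\Big(\frac{\sin b\psi}{\sin(a+b)\psi}\Big)^b.$$

Since $\psi\cot\psi$ decreases on $(0,\pi)$, both ratios increase with $|\psi|$. Moreover $h''(0)>0$, and $h\to\infty$ at the ends of the interval. So $U$ has exactly one critical point on this surface. It is a nondegenerate maximum, located at the point $y$, and $\{U\ge\eta\}$ is a compact disc. This disc is a thimble. Its boundary is the vanishing cycle in $U^{-1}(\eta)$ along the real segment.

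On this boundary, $|X|,|Y|\ge\eta\min(a,b)/(a+b)$. It meets the hypersurface $\{X/Y>0\}$ transversally, at its two points with $\psi=0$. One has $w\approx\eta$. The other has $w$ bounded away from zero as $\eta\to0$.

*Step 3: the old curves.* Let $x\in\mathbb Z^r$ and $t_0\le t\le\eta R$. Near $c_x\subset W_\alpha^{-1}(t)$, the norm $|dW_\alpha|$ is comparable to $t$, while $|u_*|=O(\eta^\beta t)$. So $c_x$ perturbs to a curve $\bar c_x\subset W'^{-1}(t)$, continuously in $(s,t)$. We keep its arc $e_1$ inside $\{u_1/u_2>0\}$.

Take $t=\eta R$. On $\bar c_x$ we have $|X|,|Y|<2\eta$. Away from the arc $e_1(x_1,x_2)$, one of $|X|/\eta$ and $|Y|/\eta$ is small, by Lemma 3(b). Step 2 therefore gives the following, in the $M$-cover.

> $(\ast)$ For $\varphi_y$ near $0$, the vanishing cycle of $y$ in the fibre over $\eta R$ meets $\bar c_x$ once, transversally, if $(y_1,y_2)=(x_1,x_2)$. Otherwise it misses $\bar c_x$.

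*Step 4: transport to infinity.* Let $z\in\mathbb Z^{r+1}$ extend $x$, and suppose $|\delta(z)-\delta(s)|\le\frac12-\epsilon$. We claim that transporting $\bar c_x$ along the real axis to $t_\infty$ gives $c_z$. Critical values met on the way may be passed on either side.

If $(y_1,y_2)=(x_1,x_2)$, then $|\varphi_y|\ge\epsilon/\beta$. So by $(\ast)$, every critical value close to the segment has a vanishing cycle disjoint from $\bar c_x$, and does not affect its transport. The result is therefore constant on this convex range of $s$.

At $s=z$, the function $W'$ is proper and strictly convex on the positive real locus. Its level ovals join $\bar c_x$ to $c_z$, by Lemma 3(c). This proves the claim.

*Proof of (a).* Vary $\delta(s)$ across $\delta(y)+\frac12$. When $\varphi_y>0$, the real axis passes above the critical value of $y$, and Step 4 gives $c_z$. When $\varphi_y<0$, it passes below, and Step 4 gives $c_{z+\varepsilon_*}$. The Picard–Lefschetz formula and $(\ast)$ give the intersection statement and the first identity in (6). The second follows because $\tau_c\tau_V(c)=V$ for curves meeting once.

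*Proof of (b).* Choose $s$ with $\delta(s)-\frac12$ outside the discrete set $\delta(\mathbb Z^3)$, and put $J=\{y:\varphi_y>0\}$. Then $J\setminus(J-\mathbf 1)=\{0<\varphi_y<1\}$ and $|\delta(x^J)-\delta(s)|<\frac12$.

Take the paths defining these $V_y$, in order of decreasing $\varphi_y$. Follow them by the old vanishing paths in $|t|\le t_0$, extended along the positive real axis. This is a distinguished system in clockwise order. The old vanishing cycles persist because $W'\to W_\alpha$ on compact sets, and Step 4 identifies them with the curves in (7). ∎

## 8. Adding a vertex: Hurwitz moves

**Lemma 11.** *Let $y$ be minimal outside a cut $J\subset Q$, and put $J'=J\cup\{y\}$. Then for every $x\in\mathbb Z^r$,*
$$(c_{x^J},V_y)\sim(V_y,c_{x^{J'}}).\tag{8}$$
*If $y'\neq y$ is also minimal outside $J$, then $V_y$ and $V_{y'}$ are disjoint.*

*Proof.* If $(x_1,x_2)\equiv(y_1,y_2)$ modulo $M$, then (8) is (6). Otherwise $x^J=x^{J'}$, and we show that the two curves are disjoint.

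Work in the cover. Let $z$ be any $M$-translate of $x^J$, and put $d=\bar z-y$, so $(d_1,d_2)\neq0$. Since $\bar z\in J$ and $\bar z-\varepsilon_*\notin J'$, we have $\bar z\not\ge y$ and $\bar z-\varepsilon_*\not\le y$. Hence:

- if $d_1,d_2\ge0$ then $d_*\ge1$, and if both are positive then $d_*\ge2$;
- if $d_1,d_2\le0$ then $d_*\le0$, and if both are negative then $d_*\le-1$.

Extend $y$ to $z'\in\mathbb Z^{r+1}$. Choose the extension so that the remaining coordinates of $z-z'$ are negative in the first case, and positive otherwise. Then $z-z'$ and $z-z'-\varepsilon_*$ both satisfy the hypothesis of Lemma 2. This includes the remaining case $d_1d_2<0$. So $c_z$ misses $c_{z'}$ and $c_{z'+\varepsilon_*}$, and by (6) it misses $V_y$.

For the last assertion, choose $x$ with $(x_1,x_2)=(y_1',y_2')$. This pair differs from $(y_1,y_2)$ modulo $M$, since $y$ and $y'$ are incomparable. We have just shown that $V_y$ misses both $c_{x^J}$ and $c_{x^{J\cup\{y'\}}}$. By (6), it misses $V_{y'}$. ∎

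**Corollary 12.** *The word (7) is distinguished for every cut $J$ and every ordered thread listing $J\setminus(J-\mathbf 1)$.*

*Proof.* We use Lemma 1. Swaps are covered by Lemma 11. For a rotation, move the first entry $V_y$ to the end of the word by (1). It becomes $\mu^{-1}V_y=V_{y+\mathbf 1}$. Now move it left past all the curves $c$ by (8). This replaces $J$ by $J\cup\{y+\mathbf 1\}$. ∎

### The inductive step for Theorem B

Assume Theorem B for $\Delta$, and let $G'$ be a $\Delta'$-dimer. Apply Lemma 5 twice. Forgetting $D_*$ gives a $\Delta$-dimer $G$. Keeping only $D_1,D_*,D_2$ gives a hexagonal dimer $H$.

Call the long edges of $H$ of colour $*$ *dividers*. They consist of the edges of $G'$ labelled $\{*\}$ or $\{*\}^c$, which are exactly the edges deleted to form $G$. Their interior nodes are bivalent in $G'$.

Each hexagon has one incoming and one outgoing divider, so each face of $G'$ has at most one of each. Forgetting $x_*$ therefore gives an order-preserving surjection $\pi:P_{G'}\to P_G$ whose fibres are chains
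$$g^0\to g^1\to\dots\to g^l,$$
with each step crossing a divider and adding $\varepsilon_*$.

The graded hexagons are indexed by $y\in\mathbb Z^3$. Let $\sigma(y)$ be the graded face of $G'$ in hexagon $y$ adjacent to its outgoing divider, and put $\omega(y)=\pi\sigma(y)$.

**Claim.** *If a graded face $g$ of $G'$ has $(x_1,x_*,x_2)=y$, then*
$$\omega(y)\le\pi(g)\le\omega(y-\varepsilon_*).\tag{9}$$
*Moreover, $\omega:Q\to P_G$ preserves order.*

By Lemma 6(b), either $g=\sigma(y)$, or $g$ has an incoming edge whose label avoids $1,*,2$. Going backward along such edges stays in the hexagon, so it must end at $\sigma(y)$. This gives the first inequality. The second follows by going forward instead.

The map $\omega$ commutes with adding $\mathbf 1$, and by (9) it respects the generator $-\varepsilon_*$. At the two ends of the outgoing divider of hexagon $y$, the cycles of arrows cross $D_1$ and $D_2$ in opposite orders. So there are graded faces below $\sigma(y)$ with coordinates $y-\varepsilon_1$ and $y-\varepsilon_2$. Then (9) gives $\omega(y-\varepsilon_i)\le\omega(y)$ for $i=1,2$. This proves the claim.

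Take an ordered thread $(g_1,\dots,g_n)$ of a cut $I_0\subset P_G$, with coordinates $x(1),\dots,x(n)$. Put
$$I_j=I_0\cup\{g_1,\dots,g_j\},\qquad J_j=\omega^{-1}(I_j).$$
The $J_j$ are cuts of $Q$, and $J_n=J_0+\mathbf 1$. Replacing each $g_j$ by its chain gives an ordered thread of $P_{G'}$. We show that its word is distinguished.

Consider the chain $g^0,\dots,g^l$ over $g_j$, lying in the hexagons $y^0,\dots,y^l$. The elements of $J_j\setminus J_{j-1}$ are $y^{l-1}<\dots<y^0$. By (9), $y^0\in J_j$. Also $\omega(y^0-\varepsilon_*)>g_j$, the inequality being strict because the chain starts at $g^0$. Since $g_j$ is maximal in $I_j$, we get $y^0-\varepsilon_*\notin J_j$. Hence $g^0$ has coordinates $x(j)^{J_j}$.

Use the marking of $F_{G'}$ given by the cut $\pi^{-1}(I_{j-1})$. Nonconsecutive faces of the chain share no edge, because by Lemma 8 no face of $G$ borders itself. So (4) and (6) give
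$$V_{y^p}=\tau_{C_{g^0}}^{-1}\cdots\tau_{C_{g^{p-1}}}^{-1}(C_{g^{p+1}})=C_{g^{p+1}}\qquad(0\le p<l).$$
By (2),
$$(c_{g^0},\dots,c_{g^l})\sim\big(V_{y^{l-1}},\dots,V_{y^0},\ c_{x(j)^{J_j}}\big).$$
This is a statement about curves in $\Sigma'$, so it does not depend on the marking used to prove it.

Make this replacement for every $j$. Then use (8) to move each curve $c$ to the right, past all later curves $V$. The result is the word (7) for the cut $J_n$. It is distinguished by the inductive hypothesis and Corollary 12.

Corollary 9 now gives Theorem B for $\Delta'$. With Section 6, this proves Theorem B for all polygons. ∎

## 9. Proof of Theorem A

### Part (1)

The matching $D$ determines a cut of $P_G$. The arrows inside its thread are those outside $D$, and these decrease the order $<$. So listing the faces in decreasing order gives an ordered thread. By Theorem B and (5), the curves $C_f$ in increasing order form a distinguished basis in
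$$F_G\cong\Sigma\cong W_\alpha^{-1}(t).$$

Perturb $W_\alpha$ to a general polynomial. Pairs consisting of a general polynomial and a regular value form a connected space, so we can transport this basis to $W^{-1}(0)$. All the identifications respect the $M$-covers. Hence the two maps $G\to T$ agree on fundamental groups and are homotopic.

### Part (2)

In each disc $B_o$, join the midpoints of consecutive ports. This draws a polygon $K_o$, and the sides of these polygons make up the curves $C_f$. Two curves cross once for each edge shared by their faces. Every complementary region other than the $K_o$ contains an end of the fibre.

**Exactness.** As in [FU1], push one side of $C_f$ into the adjacent end, which has infinite area. This changes the integral of the Liouville form over $C_f$ by any desired magnitude. Sides of white and black polygons give opposite signs. So we can make all $C_f$ exact without changing the configuration. Isotopic exact essential curves are Hamiltonian isotopic, so the $C_f$ compute $\mathfrak{Fuk}\,W$.

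**Gradings.** Foliate each $B_o$ as a rectangle, with the $D$-port as one side and all other ports on the opposite side. Take the chords of Lemma 7 as leaves. This defines a line field on $F_G$ tangent to all $\gamma_i$.

Follow $C_f$ counterclockwise around $f$, measuring angles to the leaves in units of $\pi$. At a corner between two edges outside $D$, the curve turns by $+1$ at a white node and by $-1$ at a black node. At any other corner it does not turn. The curve $C_{s(e)}$ crosses the port of $e$ from white to black, tilted by a small angle $-\epsilon$. The curve $C_{t(e)}$ crosses it from black to white, tilted by $+\epsilon$. So the following phases at the ports define gradings of all the curves.

| | phase of $C_{s(e)}$ | phase of $C_{t(e)}$ |
|---|---|---|
| $e\notin D$ | $1-\epsilon$ | $\epsilon$ |
| $e\in D$ | $-\epsilon$ | $1+\epsilon$ |

For $e\notin D$ we have $t(e)<s(e)$, and the degree is $\lceil1-2\epsilon\rceil=1$. For $e\in D$ we have $s(e)<t(e)$, and the degree is $\lceil1+2\epsilon\rceil=2$.

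We must compare this line field with the one used in [UY], which is defined by $(d\zeta_1\wedge d\zeta_2/dW)^{\otimes2}$. The vanishing cycles $C_f$ have winding number zero for the latter field. So do the components of $\gamma_i$: in Lemma 3 they lie where the fibre is close to a flat cylinder $u_i=t$, on which the form is constant.

The quotient of $H_1(F_G)$ by the classes $C_f$ is $H_1(T)$, and the components of $\gamma_1$ and $\gamma_2$ span it rationally. So the difference of the two line fields vanishes in $H^1(F_G;\mathbb Z)$, and they are homotopic.

**Products.** A holomorphic polygon cannot cover a region containing an end. Its interior has open connected image, so it lies in a single $K_o$. Hence the rigid polygons are exactly the $K_o$. Going counterclockwise around $K_o$ from the vertex in $D$, we meet the faces in increasing order, for either colour of $o$. So $K_o$ contributes the product prescribed by the node $o$, up to sign.

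**Signs.** We use Seidel's rule as stated in [UY, §4]. The sign of a polygon is $(-1)^\dagger$. Here $\dagger$ counts the inputs at which the oriented later curve points away from the polygon, plus the spin branch points on its boundary. Each curve carries one branch point.

Our gradings orient all the $C_f$ in the same sense around their faces, and a common shift reverses that sense. Choose the sense so that the first count is $0$ at white nodes and $k-1$ at a black node of valence $k$.

By Lemma 4(a), each face has exactly one black corner not adjacent to an edge of $D_1$. Put its branch point there. A black node of valence $k$ then receives $k-2$ branch points, and white nodes receive none. The sign is therefore $+1$ at white nodes and $(-1)^{2k-3}=-1$ at black nodes.

The objects, graded morphism spaces and operations now agree with those of $\mathcal A^\to$. This proves Theorem A. ∎
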